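\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\def\real{{\mathbb R}}
\def\zed{{\mathbb Z}}
\def\eff{{\mathbb F}}
\def\E{{\mathbb E}}
\def\K{{\mathcal K}}
\def\bx{{\boldsymbol x}}
\def\bwy{{\boldsymbol y}}
\def\bz{{\boldsymbol z}}
\def\bv{{\boldsymbol v}}
\def\bt{{\boldsymbol t}}
\def\bL{{\boldsymbol L}}
\def\bxi{{\boldsymbol\xi}}
\def\bet{{\boldsymbol\eta}}
\def\rk{\operatorname{rk}}
\def\Vol{\operatorname{Vol}}

\begin{document}

\title[Lattice points outside of a union of hyperplanes]{Lattice Points of a Convex Body Outside of a Union of Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11H06, 52C07; Secondary 11H31, 52C17}
\keywords{lattices, hyperplanes, lattice width, covering radius, plank problem}

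\begin{abstract}
Let $K$ be a convex body in $\real^N$ of lattice width $w$. We prove that if $M$ hyperplanes cover the lattice points of $K$, then $w \leq C(N+M)$ for an absolute constant $C$. Up to the value of $C$, this is the discrete plank inequality conjectured by Bezdek and Hausel; earlier bounds involved the product $NM$. No symmetry of $K$ is assumed. The main step is to show that any $M$ hyperplanes miss a coset of a sublattice whose invariant factors add up to at most $N+40M$. We combine this with the subspace flatness theorem. As applications we bound the height of a lattice point outside of a union of affine subspaces, and prove a dimension-free plank theorem for planks in lattice directions.
\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\Omega$ be a lattice of full rank in $\real^N$, $N \geq 1$, and let $H_1,\dots,H_M$ be affine hyperplanes. Some point of $\Omega$ lies on none of them. How large a region must one search to be sure of finding such a point?
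\smallskip

We measure size by a convex body $K \subset \real^N$, that is, a compact convex set with non-empty interior. Write $\Omega^*$ for the lattice of linear forms that take integer values on $\Omega$. The {\it width} of $K$ along a linear form $L$, and its {\it lattice width}, are
$$w(K,L) = \max_{\bx \in K} L(\bx) - \min_{\bx \in K} L(\bx), \qquad w(K,\Omega) = \min_{0 \neq L \in \Omega^*} w(K,L).$$
The {\it covering radius} $\mu(K,\Omega)$ is the least $R$ such that every translate of $RK$ meets $\Omega$.

\begin{prob} \label{problem1} Find $R$, as small as possible, such that every translate of $RK$ contains a point of $\Omega \setminus \bigcup_{i=1}^M H_i$, whatever the hyperplanes $H_1,\dots,H_M$ may be.
\end{prob}

For a cube centered at the origin and subspaces through the origin, this question was studied by Fukshansky \cite{fuk} as an extension of Siegel's Lemma; see also Henk and Thiel \cite{henk}. The constant in the main theorem of \cite{fuk} grows faster than exponentially with the rank of the lattice. That paper also connects the question with the discrete form of Tarski's plank problem, which is the same question read backwards.

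\begin{prob} \label{problem2} Suppose that $K \cap \Omega \subset \bigcup_{i=1}^M H_i$. Bound $w(K,\Omega)$ in terms of $N$ and $M$.
\end{prob}

Bezdek and Hausel \cite{bh} conjectured that
\begin{equation}
\label{bh:conj}
w(K,\Omega) \leq N+M;
\end{equation}
see Conjecture 4.1 of \cite{bezdek}. For general convex bodies a constant factor has to be allowed in (\ref{bh:conj}), as a triangle of Hurkens \cite{hurkens} shows already for $N=2$ and $M=0$. The substance of the conjecture is that the dimension and the number of hyperplanes contribute additively. In the known estimates they are multiplied. Talata \cite{talata} proved that $w(K,\Omega) \ll N(N+M)$. Bezdek and Litvak \cite{bl} used Ball's plank theorem to prove that $w(K,\Omega) \ll MN \log 2N$ for symmetric $K$ and $M \geq 1$. (All our implied constants are absolute.)
\smallskip

We prove (\ref{bh:conj}) up to an absolute constant, for all convex bodies. In the statement of our main result, $\kappa$ is the absolute constant of Theorem \ref{flat} below.

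\begin{thm} \label{main} Let $K \subset \real^N$ be a convex body, let $\Omega$ be a lattice of full rank, and write $w = w(K,\Omega)$, $\mu = \mu(K,\Omega)$. Let $H_1,\dots,H_M$ be affine hyperplanes. Then every translate of $RK$ contains a point of $\Omega \setminus \bigcup_{i=1}^M H_i$, provided that
\begin{equation}
\label{main:bound}
R \geq \kappa \left( \min \left\{ \frac{8N}{\pi w},\ e(1+\log N)\mu \right\} + \frac{320 M}{\pi w} \right).
\end{equation}
In particular, if $K \cap \Omega \subset \bigcup_{i=1}^M H_i$, then
\begin{equation}
\label{main:width}
w(K,\Omega) \leq \frac{8\kappa}{\pi}\, (N + 40M).
\end{equation}
\end{thm}

Inequality (\ref{main:width}) has the best possible order for every pair $N,M$. In (\ref{main:bound}), the term $M/w$ has the best possible order for every individual body and lattice, and the whole bound is within a factor $O(\log 2N)$ of the truth for each of them.
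\smallskip

The proof rests on an arithmetic statement in which no convex body appears. Recall that the {\it invariant factors} of a sublattice $\Lambda \subseteq \Omega$ of finite index are the positive integers $m_N \mid \dots \mid m_2 \mid m_1$ for which $\Omega/\Lambda \cong \bigoplus_{l=1}^N \zed/m_l\zed$.

\begin{thm} \label{coset} Any $M$ affine hyperplanes are disjoint from some coset $\bx+\Lambda$, where $\bx \in \Omega$ and $\Lambda \subseteq \Omega$ is a sublattice of finite index whose invariant factors satisfy
\begin{equation}
\label{coset:bound}
\sum_{l=1}^N (m_l - 1) \leq 40 M.
\end{equation}
\end{thm}

Section 2 contains the lower bounds, together with a simple upper bound that suggests the method. In section 3 we prove Theorem \ref{coset}; the argument is elementary. In section 4 we bound the covering radius of a sublattice in terms of the sum of its invariant factors. Section 5 completes the proof of Theorem \ref{main} and restates it in the language of heights. Consequences for plank problems are collected in section 6.
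\bigskip

We close this section with some notation and with the results that we quote. A {\it $k$-frame} of a lattice $\Lambda \subset \real^n$ is a tuple $\bL = (L_1,\dots,L_k)$ of linearly independent elements of $\Lambda^*$. We view it as a linear map $\real^n \to \real^k$. The volume $\Vol_k(\bL(K))$ depends only on the subgroup of $\Lambda^*$ that the frame generates. If $\boldsymbol 0$ is an interior point of $K \subset \real^n$, put $\|\bx\|_K = \min \{ t \geq 0 : \bx \in tK \}$. Then
\begin{equation}
\label{gauge}
\mu(K,\Lambda) = \max_{\bz \in \real^n} \min_{\bx \in \Lambda} \|\bx - \bz\|_K, \qquad \int_{\real^n} e^{-\|\bx\|_K} d\bx = n! \Vol_n(K).
\end{equation}

Our one deep input is the subspace flatness theorem. The question goes back to Kannan and Lov\'asz \cite{kl}. Reis and Rothvoss \cite{rr} proved the statement with $\log^3 2n$ in place of $\log 2n$, and the form below is from the recent preprint \cite{flatness}.

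\begin{thm}[\cite{flatness}] \label{flat} There is an absolute constant $\kappa$ with the following property. For every convex body $K$ and every lattice $\Lambda$ of full rank in $\real^n$ there exist $1 \leq k \leq n$ and a $k$-frame $\bL$ of $\Lambda$ such that
$$\mu(K,\Lambda) \leq \kappa \log (2n) \Vol_k(\bL(K))^{-1/k}.$$
\end{thm}

We use Theorem \ref{flat} once, as a black box. If it is replaced by the theorem of \cite{rr}, all our results hold with $O(\log^3 2N)$ in place of $\kappa$; see the remark after Proposition \ref{harmonic}. Theorem \ref{coset} depends on neither.

We also need two classical volume inequalities. If $P \subset \real^k$ is a convex body, $D = P-P$, and $D^{\circ}$ is the polar body of $D$, then
\begin{equation}
\label{classical}
\Vol_k(D) \leq 4^k \Vol_k(P), \qquad \Vol_k(D) \Vol_k(D^{\circ}) \geq \frac{\pi^k}{k!}.
\end{equation}
The first is due to Rogers and Shephard \cite{rs}. The second is Kuperberg's form \cite{kuperberg} of the Bourgain--Milman inequality.
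\bigskip

\section{First bounds}

In this section we record what can be said about Problem \ref{problem1} by direct arguments. Call $R$ {\it admissible} for $(K,\Omega,M)$ if no translate of $RK$ has all its lattice points on $M$ hyperplanes.

\begin{lem} \label{lower} If $R$ is admissible, then
$$R \geq \max \left\{ \mu(K,\Omega),\ \frac{M+1}{w(K,\Omega)} \right\}.$$
If $\Omega = \zed^N$ and $K$ is the standard simplex, for which $w(K,\Omega)=1$, then $R \geq N+M$.
\end{lem}

\proof
If $R < \mu(K,\Omega)$, some translate of $RK$ has no lattice points at all. Next, let $L \in \Omega^*$ attain the lattice width. If $R\,w(K,L) < M+1$, then $0 < L < M+1$ on some translate of $RK$. The lattice points of this translate lie on the hyperplanes $L=1,\dots,L=M$.

Now let $K = \{ \bx : x_i \geq 0,\ \sum x_i \leq 1\}$ and $R < N+M$. For small $\varepsilon > 0$, every integer point of $(\varepsilon,\dots,\varepsilon) + RK$ has positive coordinates whose sum is less than $N+M$. This sum therefore takes one of the $M$ values $N,\dots,N+M-1$.
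\endproof

Lemma \ref{lower} justifies the assertions about sharpness made after Theorem \ref{main}.
\smallskip

For upper bounds we may always assume that each $H_i$ has an equation $L_i(\bx) = c_i$ with $L_i \in \Omega^*$ primitive and $c_i \in \zed$. Indeed, a hyperplane that misses $\Omega$ can be discarded. For any other, the differences of the points of $H_i \cap \Omega$ generate a sublattice of rank less than $N$. Some primitive $L_i \in \Omega^*$ vanishes on this sublattice, and we replace $H_i$ by the level set of $L_i$ that contains $H_i \cap \Omega$.

\begin{lem} \label{product} The number $(M+1)\mu(K,\Omega)$ is admissible.
\end{lem}

\proof
The congruence $L_i(\bx) \equiv c_i \pmod{M+1}$ holds on a proportion $1/(M+1)$ of the cosets of $(M+1)\Omega$ in $\Omega$. Hence some coset misses all $M$ hyperplanes. Every translate of $(M+1)\mu(K,\Omega) K$ meets this coset.
\endproof

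Since $\mu(K,\Omega)$ can be as large as $N/w(K,\Omega)$, Lemma \ref{product} is again of the multiplicative type. It is wasteful because the modulus $M+1$ is imposed in all $N$ directions. Theorem \ref{coset} says that a large modulus is needed in only a few of them.
\bigskip

\section{Cosets that miss a collection of hyperplanes}

We will build the coset of Theorem \ref{coset} one ternary digit at a time. A random digit removes two thirds of the remaining hyperplanes on average, but it also triples the modulus. These effects cancel, so that each step could add a constant multiple of $M$ to the left side of (\ref{coset:bound}). The next lemma provides a small extra gain, which makes the sum over all steps telescope.

Let $S$ be a finite family of non-constant affine functions on $\eff_3^N$, with repetitions allowed. For a subfamily $Z$, write $\rk Z$ for the dimension of the span of its linear parts, and call $Z$ {\it independent} if $\rk Z = |Z|$. Put
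$$\Phi(Z) = |Z| - \tfrac{3}{5} \rk Z.$$
Then $\Phi(Z) \geq \frac{2}{5}|Z|$, and $\Phi$ decreases when a member of $Z$ is removed. For $\bxi \in \eff_3^N$, let $Z(\bxi)$ consist of the members of $S$ that vanish at $\bxi$.

\begin{lem} \label{digit} There exists $\bxi \in \eff_3^N$ such that
$$3\, \Phi(Z(\bxi)) \leq \Phi(S) - \tfrac{1}{20} \rk S.$$
\end{lem}

\proof
Let $r = \rk S$, and choose an independent subfamily $B = \{y_1,\dots,y_r\}$ of $S$. Every member of $S$ is an affine function of $y_1,\dots,y_r$, so we may work in $\eff_3^r$ with these coordinates. Let $S'$ consist of the members of $S$ that are not of the form $\pm y_j$. Put $f = \rk S'$, and choose an independent subfamily $B' \subseteq S'$ with $|B'| = f$. We pick a random point in two ways. The first works well when $f$ is small, and the second when $f$ is large.
\smallskip

{\it First choice.} Take $B'' \subseteq B$ of size $r-f$ such that $B' \cup B''$ is independent. Let $\bxi$ be the point at which the members of $B''$ equal $1$ and the members of $B'$ take independent uniformly distributed values.

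A function $\pm y_j$ with $y_j \in B''$ never vanishes at $\bxi$, and $S$ has at least $r-f$ such members. For every other $u \in S$, the linear part of $u$ lies outside of the span of the linear parts of $B''$. If $u = \pm y_j$, this holds because $B$ is independent. If $u \in S'$, it holds because the linear part of $u$ is a non-zero combination of those of $B'$. In both cases $u(\bxi)$ is uniformly distributed. Hence
$$3\, \E |Z(\bxi)| \leq |S| - (r-f), \qquad 3\, \E \rk Z(\bxi) \geq 3\, \E |Z(\bxi) \cap B'| = f,$$
and so
\begin{equation}
\label{first}
3\, \E\, \Phi(Z(\bxi)) \leq |S| - r + \tfrac{2}{5} f.
\end{equation}

{\it Second choice.} Let $\bxi$ be uniformly distributed in $\eff_3^r$, so that $3\, \E |Z(\bxi)| = |S|$. Obtain $\bxi'$ by multiplying the coordinates of $\bxi$ by independent random signs. Then $\bxi'$ is also uniformly distributed, and it has the same zero coordinates as $\bxi$. We claim that every $u \in S'$ satisfies
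\begin{equation}
\label{both}
\Pr \left( u(\bxi) = u(\bxi') = 0 \right) \leq \tfrac{2}{9}.
\end{equation}
Let $q$ be the probability that $u(\bxi)=0$ and all the coordinates occurring in $u$ vanish at $\bxi$. If at least two coordinates occur, then $q \leq 1/9$. If only one occurs, then $u$ has a non-zero constant term, because $u \in S'$, and so $q=0$. On the other hand, suppose that some coordinate occurring in $u$ is non-zero at $\bxi$. Its two possible signs give different values of $u(\bxi')$, so $u(\bxi')=0$ has conditional probability at most $1/2$. The left side of (\ref{both}) is thus at most $q + \frac{1}{2} ( \frac{1}{3} - q ) \leq \frac{2}{9}$.

Write $Z = Z(\bxi)$ and $Z' = Z(\bxi')$. By (\ref{both}), each member of $B'$ belongs to $Z \cup Z'$ with probability at least $\frac23 - \frac29 = \frac49$. Each member of $B$ belongs to $Z \cap Z'$ with probability $\frac13$. Since rank is submodular,
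$$2\, \E \rk Z = \E (\rk Z + \rk Z') \geq \E \rk (Z \cup Z') + \E \rk (Z \cap Z') \geq \tfrac{4}{9} f + \tfrac{1}{3} r.$$
Therefore
\begin{equation}
\label{second}
3\, \E\, \Phi(Z(\bxi)) \leq |S| - \tfrac{3}{10} r - \tfrac{2}{5} f.
\end{equation}

The average of the right sides of (\ref{first}) and (\ref{second}) is $|S| - \frac{13}{20} r = \Phi(S) - \frac{1}{20} r$. One of the two choices therefore yields the required point.
\endproof

{\it Proof of Theorem \ref{coset}.}
Normalize the hyperplanes as in section 2. We construct nested cosets $\bx_t + \Omega_t$, starting from $\bx_0 = \boldsymbol 0$ and $\Omega_0 = \Omega$.

Let $S_t$ be the set of indices $i$ for which $H_i$ meets $\bx_t + \Omega_t$. For $i \in S_t$, the condition $\bx_t + \bwy \in H_i$ can be written as $L_{i,t}(\bwy) = c_{i,t}$, with $L_{i,t} \in \Omega_t^*$ primitive and $c_{i,t} \in \zed$. Modulo $3$, the functions $L_{i,t} - c_{i,t}$ are non-constant affine functions on $\Omega_t/3\Omega_t \cong \eff_3^N$. Denote the corresponding functions on subsets of $S_t$ by $\rk_t$ and $\Phi_t$, and put $r_t = \rk_t S_t$.

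If $S_t$ is empty, we stop. Otherwise let $\bxi \in \Omega_t$ represent the point given by Lemma \ref{digit}, and let $Z \subseteq S_t$ be the set of indices with $L_{i,t}(\bxi) \equiv c_{i,t} \pmod 3$. Define
$$\bx_{t+1} = \bx_t + \bxi, \qquad \Omega_{t+1} = \{ \bwy \in \Omega_t : L_{i,t}(\bwy) \equiv 0 \ (\operatorname{mod} 3) \text{ for all } i \in S_t \}.$$
Then $3\Omega_t \subseteq \Omega_{t+1}$ and $[\Omega_t : \Omega_{t+1}] = 3^{r_t}$. Each $L_{i,t}$ is constant modulo $3$ on $\bxi + \Omega_{t+1}$, so $S_{t+1} \subseteq Z$.

For $i \in S_{t+1}$ the form $\frac13 L_{i,t}$ is integral on $\Omega_{t+1}$. At the point $3\bwy$, where $\bwy \in \Omega_t$, it takes the value $L_{i,t}(\bwy)$. It is therefore primitive in $\Omega_{t+1}^*$, and we may take $L_{i,t+1} = \frac13 L_{i,t}$. Evaluation at the points $3\bwy$ also shows that every linear relation modulo $3$ among the $L_{i,t+1}$ on $\Omega_{t+1}$ holds among the $L_{i,t}$ on $\Omega_t$. Thus $\rk_{t+1} S_{t+1} \geq \rk_t S_{t+1}$, and
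\begin{equation}
\label{step}
3\, \Phi_{t+1}(S_{t+1}) \leq 3\, \Phi_t(S_{t+1}) \leq 3\, \Phi_t(Z) \leq \Phi_t(S_t) - \tfrac{1}{20} r_t.
\end{equation}
In particular $\frac25 |S_t| \leq \Phi_t(S_t) \leq 3^{-t} M$, so the construction stops at some $t = T$. Put $\Lambda = \Omega_T$. The coset $\bx_T + \Lambda$ misses every $H_i$. Multiplying (\ref{step}) by $3^t$ and summing, we obtain
\begin{equation}
\label{telescope}
\sum_{t=0}^{T-1} 3^t r_t \leq 20\, \Phi_0(S_0) \leq 20 M.
\end{equation}

It remains to pass to the invariant factors of the $3$-group $G = \Omega/\Lambda$. Let $d_t$ be the number of indices $l$ with $m_l > 3^t$, and put $r_t = 0$ for $t \geq T$. Since $3^s \Omega \subseteq \Omega_s$ for $s \leq T$, we have
$$\sum_{t \geq s} d_t = \log_3 |3^s G| \leq \sum_{t \geq s} r_t$$
for every $s \geq 0$. The weights $3^t$ are positive and increasing, so summation by parts and (\ref{telescope}) give
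$$\sum_{l=1}^N (m_l - 1) = 2 \sum_{t \geq 0} 3^t d_t \leq 2 \sum_{t \geq 0} 3^t r_t \leq 40 M.$$
This proves the theorem. \qed
\bigskip

\section{Covering radii of sublattices}

We now estimate the covering radius of a sublattice $\Lambda \subseteq \Omega$ with given invariant factors. The lattice width of $K$ with respect to $\Lambda$ may be as small as $w(K,\Omega)/m_1$, so the ordinary flatness theorem is too weak here. We keep track of the volumes of all lattice projections instead. With $w = w(K,\Omega)$ and $\mu = \mu(K,\Omega)$, put
\begin{equation}
\label{bl}
b_l = \min \left\{ \frac{8}{\pi w},\ \frac{e \mu}{l} \right\}, \qquad 1 \leq l \leq N.
\end{equation}

\begin{lem} \label{volumes} Let $\Lambda \subseteq \Omega$ have invariant factors $m_N \mid \dots \mid m_1$. Then every $k$-frame $\bL$ of $\Lambda$ satisfies
$$k! \Vol_k(\bL(K)) \prod_{l=1}^k m_l b_l \geq 1.$$
\end{lem}

\proof
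Suppose first that $\bL$ is a frame of $\Omega$, and let $P = \bL(K)$, $D = P-P$. A non-zero integer combination of $L_1,\dots,L_k$ is a non-zero element of $\Omega^*$. Hence the interior of $wD^{\circ}$ contains no non-zero point of $\zed^k$. Minkowski's theorem gives $\Vol_k(D^{\circ}) \leq (2/w)^k$, and then (\ref{classical}) gives
$$(k! \Vol_k(P))^{1/k} \geq \frac{\pi w}{8}.$$
Also, every translate of $\mu P$ meets $\zed^k$, so $\Vol_k(P) \geq \mu^{-k}$ and
$$(k! \Vol_k(P))^{1/k} \geq \frac{k}{e\mu}.$$
Thus $(k! \Vol_k(P))^{1/k}\, b_l \geq 1$ for each $l \leq k$, and consequently
\begin{equation}
\label{omega:volume}
k! \Vol_k(P)\, b_1 \cdots b_k \geq 1.
\end{equation}

In general, let $F \subseteq \Lambda^*$ be the group generated by $\bL$, and let $\bL'$ be a basis of $F \cap \Omega^*$. The quotient $F/(F \cap \Omega^*)$ is generated by $k$ elements and embeds into $\Lambda^*/\Omega^* \cong \Omega/\Lambda$. The invariant factors of a subgroup of a finite abelian group divide those of the group, so this quotient has order at most $m_1 \cdots m_k$. Hence $\bL'$ is a $k$-frame of $\Omega$, and
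$$\Vol_k(\bL'(K)) = [F : F \cap \Omega^*] \Vol_k(\bL(K)) \leq m_1 \cdots m_k \Vol_k(\bL(K)).$$
Now apply (\ref{omega:volume}) to $\bL'$.
\endproof

A direct appeal to Theorem \ref{flat} would cost a factor $\log 2N$. We avoid it by applying the theorem to a free sum of many dilates of $K$. The harmonic weights below are modelled on the simplex with which Kannan and Lov\'asz \cite{kl} showed that the logarithm in Theorem \ref{flat} is necessary.

\begin{prop} \label{harmonic} Let $K$ be a convex body and $\Lambda$ a lattice of full rank in $\real^N$. Let $a_1,\dots,a_N$ be positive numbers such that
\begin{equation}
\label{hypothesis}
k! \Vol_k(\bL(K))\, a_1 \cdots a_k \geq 1
\end{equation}
for every $1 \leq k \leq N$ and every $k$-frame $\bL$ of $\Lambda$. Then $\mu(K,\Lambda) \leq \kappa\, (a_1 + \dots + a_N)$.
\end{prop}

\proof
Translate $K$ so that $\boldsymbol 0$ is an interior point, and put $A = a_1 + \dots + a_N$. Fix a positive integer $n$. Define a convex body $\K \subset (\real^N)^n$ by
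$$\|(\bx_1,\dots,\bx_n)\|_{\K} = \sum_{i=1}^n \frac{\|\bx_i\|_K}{i}.$$
The maximum and the minimum in (\ref{gauge}) can be taken in each block separately, so
\begin{equation}
\label{sum:radius}
\mu(\K,\Lambda^n) = \mu(K,\Lambda) \sum_{i=1}^n \frac{1}{i}.
\end{equation}
We will show that every $k$-frame $\bL$ of $\Lambda^n$ satisfies
\begin{equation}
\label{sum:volume}
\Vol_k(\bL(\K)) \geq A^{-k}.
\end{equation}

Let $F \subseteq (\Lambda^*)^n$ be the group generated by $\bL$. Let $F_i$ consist of the forms in $F$ that depend only on $\bx_1,\dots,\bx_i$, with $F_0 = 0$. Taking the $i$-th component embeds $F_i/F_{i-1}$ into $\Lambda^*$. This quotient is therefore free, of some rank $k_i \leq N$, and $\sum k_i = k$. Lifting a basis of each quotient, we obtain a basis of $F$, and we may assume that $\bL$ is this basis. Then $\bL$ is block triangular: its $i$-th block is
$$\bL_i(\bx_i) + (\text{a linear function of } \bx_1,\dots,\bx_{i-1}),$$
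where $\bL_i$ is a $k_i$-frame of $\Lambda$.

Put $P = \bL(\K)$ and $P_i = \bL_i(K)$. For $\bet \in \real^{k_i}$, let $s_i(\bet)$ be the lexicographically least point of $\bL_i^{-1}(\bet)$ at which $\|\cdot\|_K$ is minimal. Then $s_i$ is a Borel map, and $\|s_i(\bet)\|_K = \|\bet\|_{P_i}$. (If $k_i = 0$, then $s_i = \boldsymbol 0$, and the corresponding factors below equal $1$.) Consider the map
$$\Psi(\bet_1,\dots,\bet_n) = \bL(s_1(\bet_1),\dots,s_n(\bet_n)).$$
Its $i$-th block is $\bet_i$ plus a function of $\bet_1,\dots,\bet_{i-1}$. By Fubini's theorem, $\Psi$ preserves Lebesgue measure on $\real^k$. Moreover $\|\Psi(\bet_1,\dots,\bet_n)\|_P \leq \sum_i \|\bet_i\|_{P_i}/i$. Using (\ref{gauge}) and then (\ref{hypothesis}), we find that
\begin{equation}
\label{array}
k! \Vol_k(P) \geq \prod_{i=1}^n \int_{\real^{k_i}} e^{-\|\bet\|_{P_i}/i}\, d\bet = \prod_{i=1}^n i^{k_i} k_i! \Vol_{k_i}(P_i) \geq \prod_{i=1}^n \prod_{l=1}^{k_i} \frac{i}{a_l}.
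\end{equation}

For any $\theta > 0$, at most $\sum_l a_l/\theta = A/\theta$ pairs $(i,l)$ satisfy $a_l/i \geq \theta$. Hence the $j$-th largest of the $k$ numbers $a_l/i$ occurring in (\ref{array}) is at most $A/j$, and their product is at most $A^k/k!$. This proves (\ref{sum:volume}).

Theorem \ref{flat} in dimension $nN$, together with (\ref{sum:radius}) and (\ref{sum:volume}), now gives
$$\mu(K,\Lambda) \sum_{i=1}^n \frac{1}{i} \leq \kappa A \log (2nN).$$
Divide by $\log n$ and let $n \to \infty$.
\endproof

{\it Remark.} If we take $n=1$ and use \cite{rr} in place of Theorem \ref{flat}, the same proof gives $\mu(K,\Lambda) \ll A \log^3 2N$. This is the only point of the paper at which subspace flatness enters.
\bigskip

\section{Points outside of a collection of hyperplanes}

We now put together the results of the last two sections.
\smallskip

{\it Proof of Theorem \ref{main}.}
Let $\bx + \Lambda$ be the coset given by Theorem \ref{coset}. By Lemma \ref{volumes}, the numbers $a_l = m_l b_l$ satisfy the hypothesis of Proposition \ref{harmonic}. By (\ref{bl}) and (\ref{coset:bound}),
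$$\sum_{l=1}^N m_l b_l \leq \sum_{l=1}^N b_l + \frac{8}{\pi w} \sum_{l=1}^N (m_l - 1) \leq \min \left\{ \frac{8N}{\pi w},\ e(1+\log N)\mu \right\} + \frac{320M}{\pi w}.$$
Thus (\ref{main:bound}) implies that $R \geq \mu(K,\Lambda)$. Every translate of $RK$ then meets $\bx + \Lambda$, and this coset lies in $\Omega \setminus \bigcup_{i=1}^M H_i$. If the hyperplanes cover $K \cap \Omega$, then (\ref{main:bound}) must fail for $R=1$, which gives (\ref{main:width}). \qed
\bigskip

For $M=0$, inequality (\ref{main:width}) is the linear form of Khinchin's flatness theorem, for which see \cite{flatness}; we claim nothing new in that case. What is new is that each further hyperplane adds only an absolute constant to the bound on the width.
\smallskip

Next we return to the setting of \cite{fuk}. Write $H(\bx) = \max_i |x_i|$. For a sublattice $\Omega \subseteq \zed^N$ of rank $J$, let $H(\Omega)$ be the largest absolute value of a $J \times J$ minor of a basis matrix of $\Omega$.

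\begin{cor} \label{height} Let $\Omega \subseteq \zed^N$ have rank $J \geq 2$, let $V$ be its real span, and let $h \geq 1$ be the least height of a sublattice of $\Omega$ of rank $J-1$. Let $U_1,\dots,U_M$ be proper affine subspaces of $V$, and let $\bz \in V$. Then there exists $\bx \in \Omega \setminus \bigcup_{i=1}^M U_i$ such that
$$H(\bx - \bz) \leq \frac{4\kappa}{\pi}\, (J + 40M)\, \frac{H(\Omega)}{h}.$$
\end{cor}

\proof
Enlarge each $U_i$ to a hyperplane of $V$, and let $K = \{ \bx \in V : H(\bx) \leq 1 \}$. By Theorem \ref{main}, it is enough to show that $w(K,L) \geq 2h/H(\Omega)$ for every primitive $L \in \Omega^*$.

Choose an $N \times J$ basis matrix $X$ of $\Omega$ such that $L$ vanishes on the first $J-1$ columns and equals $1$ on the last. There is a set $I$ of $J-1$ rows on which the first $J-1$ columns have a minor of absolute value at least $h$. Let $\bt \in \zed^J$ be the vector of signed maximal minors of these rows of $X$, and put $\bv = X\bt$. Each coordinate of $\bv$ is zero or, up to sign, a $J \times J$ minor of $X$. Hence $\pm \bv/H(\Omega) \in K$, while $|L(\bv)| = |t_J| \geq h$.
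\endproof

Compared with Theorem 1.1 of \cite{fuk}, the corollary has no factor $(3/2)^{J-1} J^J$, gains the factor $1/h$, and allows an arbitrary center and affine subspaces. For subspaces through the origin, the bound of \cite{fuk} can grow more slowly with $M$. For affine subspaces, linear growth is forced by Lemma \ref{lower}.
\bigskip

\section{Plank problems}

Tarski's problem, solved by Bang \cite{bang}, says that planks covering a convex body have at least the total width of the best covering by parallel planks. Brass asked how much is lost in the discrete setting by insisting on parallel hyperplanes; see \cite{bmp} and section 4 of \cite{bezdek}. Let $c(N)$ be the least constant such that, whenever the integer points of a convex body in $\real^N$ can be covered by $M \geq 1$ hyperplanes, they can be covered by $c(N) M$ parallel ones. Talata's inequality gives $c(N) \ll N^2$. Since at most $w(K,\zed^N)+1$ parallel hyperplanes always suffice, (\ref{main:width}) has the following consequence.

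\begin{cor} \label{brass} If the integer points of a convex body in $\real^N$ can be covered by $M$ hyperplanes, then they can be covered by $O(N+M)$ parallel hyperplanes. In particular $c(N) \ll N$, and for $M \geq N$ only an absolute constant factor is lost.
\end{cor}

The coefficient of $M$ in (\ref{main:width}) does not depend on the dimension, so we can also pass to the continuous limit.

\begin{cor} \label{planks} Suppose that a convex body $K \subset \real^N$ is covered by the planks
$$\{ \bx : \alpha_i \leq L_i(\bx) \leq \alpha_i + h_i \}, \qquad 1 \leq i \leq p,$$
where $L_1,\dots,L_p$ are non-zero elements of $\Omega^*$. Then
$$\sum_{i=1}^p h_i \geq \frac{\pi}{320 \kappa}\, w(K,\Omega).$$
\end{cor}

\proof
For $t>0$, the points of $tK \cap \Omega$ lie on at most $\sum_i (t h_i + 1)$ hyperplanes of the form $L_i(\bx) = c$ with $c \in \zed$. Apply (\ref{main:width}) to $tK$, divide by $t$, and let $t \to \infty$.
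\endproof

Bang conjectured that the relative widths $h_i/w(K,L_i)$ of any planks covering $K$ add up to at least $1$. Ball \cite{ball} proved this for symmetric $K$, and Bakaev and Yehudayoff \cite{by} obtained the lower bound $2/(1+\sqrt{N})$ for all $K$. Suppose that for some lattice $\Omega$ the forms $L_i$ lie in $\Omega^*$ and satisfy $w(K,L_i) \leq \beta\, w(K,\Omega)$. Then Corollary \ref{planks} bounds the sum of the relative widths below by $\pi/(320\kappa\beta)$, in every dimension and without symmetry.

Our method does not give such a bound for arbitrary directions. It also leaves open the best constant in (\ref{main:width}), and the analogue of Theorem \ref{main} for a hypersurface of degree $M$ that is not a union of hyperplanes.
\bigskip

\end{document}
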